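\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\newcommand{\Nb}{\langle N\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Spectral rigidity of the non-Hermitian Anderson model beyond the Thouless scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate analytically the variance $\Sigma^2$ of the number $N$ of complex eigenvalues in a disk for the metallic phase of the model of Tzortzakakis, Makris and Economou (TME), an $L\times L\times L$ lattice with random complex on-site energies of width $W$.
Diagonalization of small cubes has suggested that the random matrix law $\Sigma^2\propto\Nb^{1/2}$ holds up to $N_c\propto L$ eigenvalues.
We obtain the whole crossover of $\Sigma^2$ explicitly and find that in large samples this law survives much longer.
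The Thouless scale of the complex spectrum is proportional to $1/L$, and a disk of this radius does hold $N_T\propto L$ eigenvalues. At this point, however, the diffusion modes add only a term of order one to a large variance.
They take over later, with $\Sigma^2=\pi(\Nb/N_T)^{3/2}$, so that $N_c\propto L^{3/2}$.
At weak disorder the theory has no free parameters and gives $N_T\simeq69L/W^2$ and, for $L\to\infty$, $N_c\simeq24L^{3/2}/W^3$.
\end{abstract}

\maketitle

\section{Introduction}

Level repulsion makes the spectrum of a Hermitian random matrix rigid. The variance $\Sigma^2$ of the number of levels in an interval grows only as the logarithm of their mean number $\Nb$~\cite{dyson}.
Altshuler and Shklovskii~\cite{as} showed that in a disordered metal this law ends at the Thouless energy. In wider intervals the nonuniform diffusion modes dominate, and in three dimensions $\Sigma^2\propto\Nb^{3/2}$.
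Up to logarithms, the number of rigid levels is then the dimensionless conductance, which is proportional to the sample size $L$.

The same question can be asked about a medium with random gain and loss. Its simplest model is that of Tzortzakakis, Makris and Economou (TME)~\cite{tme},
\begin{equation}\label{eq:h}
H=\sum_i V_i\,a_i^\dagger a_i-\sum_{\langle i,j\rangle}\bigl(a_i^\dagger a_j+a_j^\dagger a_i\bigr).
\end{equation}
We take an $L\times L\times L$ cube with open boundaries. All $\re V_i$ and $\im V_i$ are independent and uniform in $[-W/2,W/2]$, so that $\langle V^2\rangle=0$ and $\sigma^2\equiv\langle|V|^2\rangle=W^2/6$.
Numerically, the model is a metal for $W<W_c\simeq6$~\cite{hs1}.

Huang and Shklovskii~\cite{hs2} counted its eigenvalues in a disk $|z|<E$ for $L=8,12,16$.
They compared $\Sigma^2$ with the Ginibre value $(\Nb/\pi)^{1/2}$ and defined the critical number $N_c$ as the $\Nb$ at which this value is exceeded by 50\%.
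Their data gave $N_c\propto L$, in apparent analogy with the Hermitian metal, and a plateau of $\Sigma^2/\Nb$ at $\Nb>N_c$.
Later numerical work measured the compressibility at the transition~\cite{luo}.

Analytical results on the number variance concern matrices without spatial structure.
Complex symmetric matrices such as Eq.~\eqref{eq:h} form the class AI$^\dagger$, which differs from the Ginibre class~\cite{hamazaki,garcia}.
Chen, Xiao, Liu and Ryu~\cite{duality} recently obtained its pair correlation function, and Fyodorov~\cite{fyodorov} derived from it a law $\Sigma^2\propto\Nb^{1/2}$ with an enhanced coefficient.
For matrices with independent entries, rigidity is now established rigorously~\cite{iid}.
For extended systems, the mean density in a random imaginary potential~\cite{izyumov}, the form of the sigma models~\cite{nk,ckkr}, and correlations of characteristic polynomials of band matrices~\cite{shcherbina} are known.
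We are not aware of a calculation of the number variance of a non-Hermitian metal.

In this paper we carry out this calculation. The result is
\begin{align}
\Sigma^2&=\Sigma_0^2(\Nb)+F\!\left(\frac{\Nb}{N_T}\right)+b\,\frac{\Nb^2}{L^3},\label{eq:main}\\
F(x)&=\sum_{\bm n\ne0}\frac{4x^2}{|\bm n|\,(\bm n^2+4x)^{3/2}},\qquad N_T=\pi^3\kappa L.\label{eq:F}
\end{align}
Here $\Sigma_0^2$ is the variance of the AI$^\dagger$ ensemble, and $\bm n$ runs over triples of nonnegative integers.
The constants $\kappa$ and $b$ depend only on $W$, and we compute both at weak disorder.
Equation~\eqref{eq:main} leads to
\begin{equation}\label{eq:ncintro}
N_c\simeq7.25\,(\kappa L)^{3/2},\qquad L\to\infty,
\end{equation}
instead of $N_c\propto L$.

We use the ring diagrams of Ref.~\cite{as} and the separation of the uniform mode introduced by Kravtsov and Mirlin~\cite{km}.
As in those works, the calculation is an asymptotic expansion in stated small parameters and not a mathematical proof. The function $\Sigma_0^2$ rests on the replica result of Ref.~\cite{duality}.

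\section{Correlation of determinants}\label{sec:rings}

Let $\Phi(z)=\ln|\det(H-z)|^2$. Its Laplacian is $4\pi$ times the density of eigenvalues.
By Jensen's formula, $N=u\,\partial_u\overline{\Phi}$ at $u=E^2$, where the bar denotes the average over the circle $|z|^2=u$. Therefore
\begin{equation}\label{eq:jensen}
\Sigma^2=uu'\,\partial_u\partial_{u'}\overline{C(z,w)}\,\Big|_{u=u'=E^2},
\end{equation}
where $C(z,w)$ is the covariance of $\Phi(z)$ and $\Phi(w)$, and $u'=|w|^2$.
In this section we find $C$ at $W\ll1$.

We write $\Phi=\ln|\det\mathcal H|$ with the Hermitian matrix~\cite{fz}
\begin{equation}
\mathcal H=\begin{pmatrix}0&H-z\\H^\dagger-z^*&0\end{pmatrix}
\end{equation}
and denote its random part by $\mathcal V$.
Because $\langle V^2\rangle=0$, an impurity line acts on a $2\times2$ matrix $M$ as $\langle\mathcal VM\mathcal V\rangle=\sigma^2\operatorname{diag}(M_{22},M_{11})$.
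In the self-consistent Born approximation the averaged propagator is
\begin{equation}\label{eq:G}
\mathcal G(\bm k)=\frac1D\begin{pmatrix}i\gamma&a\\a^*&i\gamma\end{pmatrix},\qquad
\sigma^2\!\int_k\frac1D=1.
\end{equation}
Here $a=\epsilon_{\bm k}-z$, $D=|a|^2+\gamma^2$, $\epsilon_{\bm k}=-2\sum_\mu\cos k_\mu$, and $\int_k$ is the average over the Brillouin zone.
The equation for $\gamma$ is the stationarity condition of
\begin{equation}\label{eq:meanphi}
\frac{\langle\Phi\rangle}{L^3}=\int_k\ln D-\frac{\gamma^2}{\sigma^2}.
\end{equation}

Let $\nu$ be the clean density of states at the band center and $y=\im z$.
Near the band center $\int_kD^{-1}=\pi\nu/(y^2+\gamma^2)^{1/2}$, so that
\begin{equation}\label{eq:Gamma}
y^2+\gamma^2=\Gamma^2,\qquad\Gamma=\pi\nu\sigma^2 .
\end{equation}
The eigenvalues fill the strip $|y|<\Gamma$, as in Ref.~\cite{izyumov}.
Inside it Eq.~\eqref{eq:meanphi} depends on $y$ as $y^2/\sigma^2$ and varies slowly with $\re z$. The density per site is thus
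\begin{equation}\label{eq:rho}
\rho=\frac1{2\pi\sigma^2}=\frac3{\pi W^2},
\end{equation}
and $\Nb=\pi\rho L^3E^2$ for $E\ll\Gamma$.

We now expand $\Phi$ in closed loops $(-1)^{p+1}p^{-1}\mathrm{Tr}(\mathcal{GV})^p$ and join a loop at $z$ to a loop at $w$ by $p$ impurity lines.
At leading order in $W$ the lines do not cross. The second loop is then traversed in the same or in the opposite direction, each in $p$ ways.
Since $H=H^T$, transposition of $\mathcal H$ only exchanges its two blocks. The two directions (diffuson and cooperon) therefore give the same contribution, $p^{-1}\sum_{\bm q}\tr\mathcal K^p(\bm q)$.
Here $\mathcal K$ is one step of the ladder, $M\to\langle\mathcal V\mathcal G_zM\mathcal G_w\mathcal V\rangle$. On diagonal matrices $M$ it acts as
\begin{gather}
\mathcal K=\begin{pmatrix}A&-B\\-B&A^*\end{pmatrix},\\
A=\sigma^2\!\int_k\frac{a^*a'}{DD'},\qquad B=\sigma^2\!\int_k\frac{\gamma\gamma'}{DD'} .\nonumber
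\end{gather}
Unprimed quantities are taken at $(z,\bm k+\bm q/2)$ and primed ones at $(w,\bm k-\bm q/2)$.
Summation over $p$ gives
\begin{equation}\label{eq:rings}
C=-2\sum_{\bm q}\ln\det[1-\mathcal K(\bm q)]+C_{\rm reg}.
\end{equation}
The term $C_{\rm reg}$ collects the diagrams without a long ladder between the loops and corrects the double counting at $p\le2$.
It is proportional to $L^3$ and smooth at $z=w$. Below we absorb into it all other terms with these properties.

The determinant in Eq.~\eqref{eq:rings} equals
\begin{equation}
(1-\re A-B)(1-\re A+B)+(\im A)^2 .
\end{equation}
Adding the self-consistency conditions at $z$ and $w$, we can write $1=\frac12\sigma^2\int_k(D+D')/DD'$. This gives the identity
\begin{equation}\label{eq:ward}
1-\re A-B=\frac{\sigma^2}2\int_k\frac{|a-a'|^2+(\gamma-\gamma')^2}{DD'} .
\end{equation}
Hence the determinant vanishes only at $z=w$, $\bm q=0$.

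Let $|z|,|w|\ll\Gamma$ and $\omega=z-w$. For small $q$ we have $a-a'=\bm q\cdot\nabla\epsilon_{\bm k}-\omega$, and the cross term in $|a-a'|^2$ is odd in $\bm k$.
The quantities $\gamma-\gamma'$ and $\im A$ are of second order, so their squares can be dropped.
Finally, $\sigma^2\int_kD^{-2}=1/2\Gamma^2$, which gives $1-\re A+B\simeq2B\simeq1$. We obtain
\begin{equation}\label{eq:pole}
\det(1-\mathcal K)=\frac{|\omega|^2+v^2q^2}{4\Gamma^2},\qquad ql\ll1 .
\end{equation}
Here $v^2$ is the mean of $(\partial\epsilon/\partial k_1)^2$ at $\epsilon=0$, and $l=v/2\Gamma$ is the mean free path.
In the open cube the modes carry no current through the surface, so $\bm q=\pi\bm n/L$ with $n_\mu=0,1,2,\dots$

In a Hermitian metal the frequency enters the diffusion pole linearly. In Eq.~\eqref{eq:pole} it enters as $|\omega|^2$. The Thouless scale of the complex spectrum is therefore
\begin{equation}\label{eq:Ec}
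E_c=\pi v/L,
\end{equation}
although the motion is diffusive.

The constants follow from the Fourier representation of $\delta(\epsilon_{\bm k})$,
\begin{equation}
\nu=\frac1{2\pi}\int_0^\infty\!J_0^3(t)\,dt,\quad
\nu v^2=\frac2\pi\int_0^\infty\!J_0^2(t)J_1(t)\frac{dt}t .
\end{equation}
These integrals are known from the theory of three-step planar random walks~\cite{borwein}. They equal $0.89644$ and $1.57460/3$. Thus
\begin{equation}\label{eq:numbers}
\nu=0.1427,\quad v^2=2.342,\quad \Gamma=0.0747\,W^2 ,
\end{equation}
and $l=10.2/W^2$.

\section{Uniform mode and stronger disorder}\label{sec:sigma}

Equation~\eqref{eq:rings} fails when $|\omega|$ is comparable to the level spacing $\delta=(\pi\rho L^3)^{-1/2}$, and so far it is limited to small $W$. The sigma model removes both restrictions.

The covariance $C$ is the coefficient of $n_1n_2$ in $\ln\langle e^{n_1\Phi(z)+n_2\Phi(w)}\rangle$. Put $n=n_1+n_2$.
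Since $H$ is symmetric, the product of $n$ determinants is a Grassmann integral of $\exp[\frac12\Psi^TJ(H-Z)\Psi]$.
Here $\Psi$ has $2n$ components on each site, $J$ is the symplectic unit, and $Z$ is diagonal with $2n_1$ entries $z$ and $2n_2$ entries $w$.
The conjugate determinants give a second integral, which contains $Z^\dagger$.
The two integrals are invariant under independent rotations $g_1,g_2\in\mathrm{Sp}(n)$, provided that $Z\to g_1Zg_1^\dagger$ and $Z^\dagger\to g_2Z^\dagger g_2^\dagger$.
In the metal this symmetry is spontaneously broken. The slow field is a matrix $U(\bm r)\in\mathrm{Sp}(n)$~\cite{ckkr}, which transforms as $U\to g_2Ug_1^\dagger$.

To second order in $Z$ and in gradients, only two invariants depend on $U$. The mixed term $\tr(ZU^\dagger\nabla U)$ vanishes, because $Z$ is self-dual and $U^\dagger\nabla U$ is anti-self-dual. The action is thus
\begin{equation}\label{eq:S}
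S=\frac\pi4\int d^3r\,\tr\!\left[\kappa\,\nabla U^\dagger\nabla U-2\rho\,UZU^\dagger Z^\dagger\right].
\end{equation}
Terms independent of $U$ are smooth in $z$ and $w$ and belong to $C_{\rm reg}$.
At $n_2=0$ the action gives $\langle\Phi\rangle=\pi\rho L^3|z|^2$ up to a harmonic function, so $\rho$ in Eq.~\eqref{eq:S} is the true density at any $W$.

The stiffness $\kappa$ is also determined by $\langle\Phi\rangle$.
In a periodic sample, multiply the forward and backward hopping along the axis $r_1$ by $e^{\pm h}$, with $h$ small but $hL\gg1$.
This imposes the imaginary twist $U=\exp(2hr_1\tau_z)$, where $\tau_z=\operatorname{diag}(1,-1)$ in each replica. By Eq.~\eqref{eq:S}, $\langle\Phi\rangle$ increases by $2\pi\kappa h^2L^3$.

Put $U=e^{iX}$ and denote the entries of $Z$ by $z_a$. The quadratic part of the action is
\begin{equation}
\frac\pi4\int d^3r\sum_{a,b}\left[\kappa|\nabla X_{ab}|^2+\rho|z_a-z_b|^2|X_{ab}|^2\right].
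\end{equation}
The group $\mathrm{Sp}(n)$ has dimension $n(2n+1)$, so $4n_1n_2$ real components of $X$ connect $z$ with $w$.
Their Gaussian integral gives $C=-2\sum_{\bm q}\ln(\rho|\omega|^2+\kappa q^2)$.
This reproduces Eqs.~\eqref{eq:rings} and \eqref{eq:pole}, including the factor 2, with
\begin{equation}\label{eq:kappa}
\kappa=\rho v^2\simeq2.236/W^2\qquad(W\ll1).
\end{equation}
The same $\kappa$ follows from Eq.~\eqref{eq:meanphi} with $k_1\to k_1+ih$.
At larger $W$ we define $v^2=\kappa/\rho$. The disk of radius $E_c$ then contains on average $N_T=(E_c/\delta)^2=\pi^3\kappa L$ eigenvalues.

Let $\ell$ be the larger of $l$ and $1/\kappa$. We assume
\begin{equation}\label{eq:range}
L\gg\ell,\qquad E\ll v/\ell .
\end{equation}
Terms omitted from Eq.~\eqref{eq:S} are then small, and $\delta\ll E_c$.
We consider two overlapping ranges of $|\omega|$, using the notation $s=|\omega|^2/\delta^2$.

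For $|\omega|\gg\delta$ the Gaussian approximation holds.
The relevant fields vary on the length $L_\omega=\min(L,v/|\omega|)$, and their action is of order $\kappa L_\omega$.
An additional loop therefore costs a factor $1/\kappa L_\omega$, or a factor $1/s$ if it contains the uniform mode.
The short-distance parts of the loops only renormalize the coefficients of the action.
The components of $X$ inside $\mathrm{Sp}(n_1)\times\mathrm{Sp}(n_2)$ are massless, but they cause no divergence. Their uniform part is an exact symmetry of $S$, and $\int d^3q/q^2$ converges at small $q$.

For $|\omega|\ll E_c$ we write $U=U_0e^{iX(\bm r)}$ and integrate out the modes with $\bm q\ne0$, as in Ref.~\cite{km}.
The resulting action for $U_0$ is a series in $|\omega|^2/E_c^2$ with the symmetry of Eq.~\eqref{eq:S}.
Its first term must again be $\tr(U_0ZU_0^\dagger Z^\dagger)$, with a coefficient fixed by the true density. The first real correction is thus of order $s^2/N_T^2$.
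Without it we have the integral for the AI$^\dagger$ ensemble, which was evaluated in Ref.~\cite{duality} (see also Ref.~\cite{fyodorov}). In our notation the result is $C=C_0(s)$, where
\begin{equation}\label{eq:C0}
C_0''(s)=\int_0^\infty K(\tau)\,e^{-s\tau}d\tau
\end{equation}
and $K$ is the form factor of the Gaussian orthogonal ensemble,
\begin{equation}
K(\tau)=\begin{cases}2\tau-\tau\ln(1+2\tau),&\tau<1,\\[2pt]
2-\tau\ln\dfrac{2\tau+1}{2\tau-1},&\tau>1.\end{cases}
\end{equation}
Terms constant or linear in $s$ drop out of Eq.~\eqref{eq:jensen}.

At large $s$, Eq.~\eqref{eq:C0} gives $C_0\simeq-2\ln s$, which is the $\bm q=0$ term of the Gaussian sum. The two ranges therefore join into
\begin{equation}\label{eq:C}
C=C_0(s)-2\sum_{\bm n\ne0}\ln\!\left(|\omega|^2+E_c^2\bm n^2\right)+C_{\rm reg}.
\end{equation}

\section{Number variance}

We substitute the three terms of Eq.~\eqref{eq:C} into Eq.~\eqref{eq:jensen} in turn.

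In units of $\delta$, the angular average of $e^{-s\tau}$ is $e^{-\tau(u+u')}I_0(2\tau\sqrt{uu'})$, and $E^2=\Nb$. Differentiation gives
\begin{equation}\label{eq:S0}
\Sigma_0^2=2\Nb^2\!\int_0^\infty\!K(\tau)\,e^{-t}\,[I_0(t)-I_1(t)]\,d\tau ,
\end{equation}
where $t=2\Nb\tau$.
At large $t$ we have $e^{-t}(I_0-I_1)\simeq(8\pi t^3)^{-1/2}$. Hence $\Sigma_0^2\simeq c\,(\Nb/\pi)^{1/2}$ for $\Nb\gg1$, with
\begin{equation}\label{eq:c}
c=\frac14\int_0^\infty\!\frac{K(\tau)}{\tau^{3/2}}d\tau=3-\frac{\pi+2\ln(1+\sqrt2)}{2\sqrt2}\simeq1.266 .
\end{equation}
This is the square-root law of Ref.~\cite{fyodorov}. The unitary form factor $\min(\tau,1)$ would give the Ginibre value $c=1$.

Next consider one nonuniform mode, with $m=E_c|\bm n|$. The angular average is
\begin{equation}
\overline{\ln(|\omega|^2+m^2)}=\ln\frac{u+u'+m^2+Q}2,
\end{equation}
where $Q^2=(u-u'-m^2)^2+4um^2$.
Applying $u\partial_u$ gives $\frac12[1+(u-u'-m^2)/Q]$, and applying $u'\partial_{u'}$ to this gives $-2uu'm^2/Q^3$.
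The mode therefore adds to the variance
\begin{equation}\label{eq:mode}
\frac{4E^4}{m\,(m^2+4E^2)^{3/2}}\simeq
\begin{cases}E/2m,&m\ll E,\\ 4E^4/m^4,&m\gg E.\end{cases}
\end{equation}
Since $E^2/E_c^2=\Nb/N_T$, the sum over modes is the function $F$ of Eq.~\eqref{eq:F}.

Equation~\eqref{eq:mode} has a simple meaning. A mode with $m\ll E$ moves eigenvalues across the circle independently in each arc of length $m$, and each arc contributes a variance of order one. For the uniform mode the length of the arc is $\delta$.

For $x\ll1$ we get $F\simeq4x^2\sum|\bm n|^{-4}\simeq20.6\,x^2$.
For $x\gg1$ we write the sum over the octant as $\frac18\sum_{\mathbb Z^3}+\frac38\sum_{\mathbb Z^2}+\frac38\sum_{\mathbb Z}$, with the origin omitted.
The first two sums can be replaced by integrals, which equal $8\pi x^{3/2}$ and $2\pi x$. Thus
\begin{equation}\label{eq:Flarge}
F(x)=\pi x^{3/2}+\frac{3\pi}4\,x+O(x^{1/2}\ln x).
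\end{equation}
The linear term comes from the surface of the cube.
The leading term is the non-Hermitian counterpart of the Altshuler--Shklovskii law,
\begin{equation}\label{eq:AS}
\Sigma^2\simeq\pi\left(\frac{\Nb}{N_T}\right)^{3/2}=\frac1{\pi^2}\left(\frac{EL}v\right)^3 .
\end{equation}
At weak disorder its second form does not contain $W$.

Equation~\eqref{eq:AS} can be checked directly. For $|\omega|\gg E_c$ the singular part of the sum in Eq.~\eqref{eq:C} is $L^3|\omega|^3/3\pi v^3$.
Applying $\nabla_z^2\nabla_w^2/16\pi^2$, we find that the covariance of the densities is $3L^3/(16\pi^3v^3|\omega|)$, so distant eigenvalues are positively correlated.
The double integral of $1/|\omega|$ over the disk is $16\pi E^3/3$, and we recover Eq.~\eqref{eq:AS}.

Finally, the smooth term contributes $(E^4/16)\nabla_z^2\nabla_w^2C_{\rm reg}$ at $z=w=0$. This is proportional to $E^4L^3$ and gives the last term of Eq.~\eqref{eq:main}.
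It describes the change of the overall density from sample to sample. Relative to Eq.~\eqref{eq:AS} it vanishes linearly in $E$, but at weak disorder it has a large coefficient, which we now calculate.

The loop with $p=1$ is odd in $z$ and does not contribute for a disk centered at the origin.
The loop with $p=2$ is
\begin{equation}
\Phi_2=-\frac12\sum_{i,j}\left[\mathcal G_{21}^2V_iV_j+\mathcal G_{12}^2V_i^*V_j^*+2\mathcal G_{11}^2V_iV_j^*\right],
\end{equation}
with $\mathcal G$ taken at $\bm r=\bm r_i-\bm r_j$.
Let $f(\bm r)=\nu^{-1}\int_ke^{i\bm k\cdot\bm r}\delta(\epsilon_{\bm k})$.
For $r\ll l$, Eqs.~\eqref{eq:G} and \eqref{eq:Gamma} give $\mathcal G_{11}=i\gamma f/\sigma^2$ and $\mathcal G_{21}=\mathcal G_{12}^*=P+iyf/\sigma^2$, where $P$ does not depend on $y$.
The Laplacian is dominated by $\partial_y^2$. Using $\gamma^2=\Gamma^2-y^2$, we find
\begin{equation}
\nabla_z^2\Phi_2=-\frac4{\sigma^4}\sum_{i,j}f^2(\bm r_i-\bm r_j)\,\im V_i\,\im V_j .
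\end{equation}
Multiply this by $E^2/4$ and subtract the mean. In terms of the variables $\zeta_i=\sqrt2\,\im V_i/\sigma$, which have unit variance, the resulting fluctuation of $N$ is
\begin{equation}
-\frac{\Nb}{L^3}\sum_{i,j}f^2(\bm r_i-\bm r_j)\,(\zeta_i\zeta_j-\delta_{ij}).
\end{equation}
For the uniform distribution $\langle\zeta^4\rangle=9/5$. Therefore
\begin{equation}\label{eq:b}
b=\frac45+2\sum_{\bm r\ne0}f^4(\bm r),\qquad W\ll1 .
\end{equation}
The sum converges at distances of a few lattice constants. Loops with $p\ge3$ and distances $r\gtrsim l$ change $b$ by an amount of order $W^2$, up to logarithms.

We can now estimate the accuracy of Eq.~\eqref{eq:main}.
As Eq.~\eqref{eq:mode} illustrates, a term of $C$ that has size $\varepsilon$ and varies on a scale $m$ contributes about $\varepsilon E/m$ for $m\ll E$ and $\varepsilon E^4/m^4$ for $m\gg E$.
The leading contributions of all scales are positive, so the relative errors found in Sec.~\ref{sec:sigma} are not amplified by cancellations.
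They are at most of order $\ell/L+E\ell/v$, which is small in the range~\eqref{eq:range}.

The expansion does not include states trapped in rare regions.
To decouple such a state from the metal with accuracy $E$, one needs an insulating shell of thickness proportional to $\ln(1/E)$.
We estimate its probability as $\exp[-{\rm const}\times\ln^3(1/E)]$, which is smaller than any power of $E$.

\section{Critical number $N_c$}

Following Ref.~\cite{hs2}, we define $N_c$ by $\Sigma^2=\frac32(N_c/\pi)^{1/2}$.
The term $\Sigma_0^2$ alone never reaches this threshold.
Indeed, $K\le\min(2\tau,1)$ in Eq.~\eqref{eq:S0}, so $\Sigma_0^2$ is at most twice the Ginibre variance at $\Nb/2$, and hence below $(2\Nb/\pi)^{1/2}$.
For large $N_c$, Eq.~\eqref{eq:main} gives
\begin{equation}\label{eq:nceq}
\left(\tfrac32-c\right)\left(\frac{N_c}\pi\right)^{1/2}=F\!\left(\frac{N_c}{N_T}\right)+b\,\frac{N_c^2}{L^3}.
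\end{equation}

Let $L\to\infty$ at fixed $W$ in the metallic phase.
If $N_c$ were proportional to $L$, the right-hand side would stay bounded while the left-hand side grew as $L^{1/2}$.
Hence $N_c\gg N_T$, and we may use Eq.~\eqref{eq:AS}. This gives
\begin{equation}\label{eq:nc}
N_c=\left(\tfrac32-c\right)\pi^3(\kappa L)^{3/2}\simeq7.25\,(\kappa L)^{3/2}.
\end{equation}
The corresponding radius is $E\propto L^{-3/4}$, well inside the range~\eqref{eq:range}.
The last term of Eq.~\eqref{eq:nceq} is then of order one, while the others grow as $L^{3/4}$.
The largest correction to Eq.~\eqref{eq:nc} comes from the surface term of Eq.~\eqref{eq:Flarge} and has relative size $N_T^{-1/4}$.
Any other threshold above $c$ changes only the prefactor.

At weak disorder Eq.~\eqref{eq:kappa} gives
\begin{equation}\label{eq:ncweak}
N_T\simeq69.3\,\frac L{W^2},\qquad N_c\simeq24.3\,\frac{L^{3/2}}{W^3}.
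\end{equation}
Because $\kappa\sim l$, the last term of Eq.~\eqref{eq:nceq} is negligible here only for $L\gg l^3$.
For $l\ll L\ll l^3$ it dominates, and $N_c\simeq0.26\,b^{-2/3}L^2$.
In both ranges $N_c/L$ grows with $L$.

We can now see where the analogy with the Hermitian metal fails.
In both cases the nonuniform modes give a variance of order one at $\Nb\sim N_T$.
On the real axis this competes with a logarithm. In the complex plane it must compete with the much larger term $\Nb^{1/2}$, which is produced by the sharp edge of the disk.
Suppose instead that the eigenvalues are counted with a smooth weight $\varphi(z/E)$. Then $C_0\simeq-2\ln s$ gives the constant variance $(2\pi)^{-1}\int|\nabla\varphi|^2d^2z$, as for Ginibre matrices~\cite{rv} but twice as large.
For such a window the crossover does occur at $\Nb\sim N_T\propto L$.

Equation~\eqref{eq:main} also suggests an origin for the plateau seen in Ref.~\cite{hs2}.
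In a large sample $\Sigma^2/\Nb$ is the sum of a term falling as $\Nb^{-1/2}$ and a term rising as $\Nb^{1/2}$.
It has a minimum, equal to $3.0\,N_T^{-3/4}$, at $\Nb\simeq5.4N_c$. It stays within 25\% of this minimum while $\Nb$ changes by a factor of 16.

Our theory does not reproduce the linear dependence reported for $8\le L\le16$.
Since $d\ln F/d\ln x\le2$, Eq.~\eqref{eq:nceq} gives $d\ln N_c/d\ln L\ge4/3$ whenever $b\ge0$.
Those cubes, however, do not have a window $E_c\ll E\ll v/\ell$.
At $W=2$ and $L=16$ the scale $E_c\simeq0.30$ equals the half-width $\Gamma$ of the whole spectrum, while at $W\ge4$ the mean free path is below the lattice constant and the transition is near.
We therefore regard $N_c\propto L$ as a finite-size effect. We have made no numerical test. One could be made on larger cubes, with $\rho$ and $\kappa$ measured independently from $\langle\Phi\rangle$.

The calculation extends directly to two related cases.
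A magnetic field that suppresses the cooperon halves $F$ and sets $c=1$, which gives $N_c=\pi^3(\kappa L)^{3/2}$.
In a square smaller than the localization length we have $N_T=\pi^3\kappa$ and $F\simeq\pi x/2$, so that $N_c=4\pi^3(\frac32-c)^2\kappa^2$ for $\kappa\gg1$ and $L^2\gg\kappa^3$.

Finally, one may speculate about the approach to the transition.
If one-parameter scaling holds, then $\kappa\sim1/\xi$, where $\xi$ is the correlation length, and Eq.~\eqref{eq:nc} becomes $N_c\sim(L/\xi)^{3/2}$.
This falls to order one at $L\sim\xi$, in agreement with the observation $N_c\simeq1$ at $W=W_c$~\cite{hs2}.
The critical region itself lies outside our expansion.

\begin{thebibliography}{99}
\bibitem{dyson} F. J. Dyson and M. L. Mehta, J. Math. Phys. \textbf{4}, 701 (1963).
\bibitem{as} B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP \textbf{64}, 127 (1986).
\bibitem{tme} A. F. Tzortzakakis, K. G. Makris, and E. N. Economou, Phys. Rev. B \textbf{101}, 014202 (2020).
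\bibitem{hs1} Y. Huang and B. I. Shklovskii, Phys. Rev. B \textbf{101}, 014204 (2020).
\bibitem{hs2} Y. Huang and B. I. Shklovskii, Phys. Rev. B \textbf{102}, 064212 (2020).
\bibitem{luo} X. Luo, T. Ohtsuki, and R. Shindou, Phys. Rev. Lett. \textbf{126}, 090402 (2021).
\bibitem{hamazaki} R. Hamazaki, K. Kawabata, N. Kura, and M. Ueda, Phys. Rev. Research \textbf{2}, 023286 (2020).
\bibitem{garcia} A. M. Garc\'ia-Garc\'ia, L. S\'a, and J. J. M. Verbaarschot, arXiv:2211.01650.
\bibitem{duality} Z. Chen, Z. Xiao, Y. Liu, and S. Ryu, arXiv:2609.00162.
\bibitem{fyodorov} Y. V. Fyodorov, arXiv:2609.13434.
\bibitem{iid} G. Cipolloni, L. Erd\H{o}s, and O. Kolupaiev, arXiv:2602.17628; see also \emph{Perimeter law for eigenvalues of complex i.i.d.\ matrices}, arXiv:2612.33225.
\bibitem{izyumov} A. V. Izyumov and B. D. Simons, arXiv:cond-mat/9811260.
\bibitem{nk} S. M. Nishigaki and A. Kamenev, J. Phys. A \textbf{35}, 4571 (2002).
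\bibitem{ckkr} Z. Chen, K. Kawabata, A. Kulkarni, and S. Ryu, arXiv:2411.11878.
\bibitem{shcherbina} M. Shcherbina and T. Shcherbina, arXiv:2510.04255; arXiv:2604.15355.
\bibitem{km} V. E. Kravtsov and A. D. Mirlin, JETP Lett. \textbf{60}, 656 (1994).
\bibitem{fz} J. Feinberg and A. Zee, Nucl. Phys. B \textbf{504}, 579 (1997).
\bibitem{borwein} J. M. Borwein, A. Straub, and J. Wan, Exp. Math. \textbf{22}, 1 (2013).
\bibitem{rv} B. Rider and B. Vir\'ag, Int. Math. Res. Not. \textbf{2007}, rnm006 (2007).
\end{thebibliography}

\end{document}
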